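\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\title{Comment on the ``super-Mott'' phase of atom-molecule mixtures:\\
absence of counterflow superfluidity at all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment \cite{ER} on the quantum Monte Carlo work of Rousseau and Denteneer (RD) \cite{RD09,RD08}, Eckholt and Roscilde (ER) asked whether a lattice mixture of atoms and molecules can be incompressible and still sustain a superfluid counterflow of its two species. On the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$ the model reads
\begin{align}
{\cal H}={}&-\sum_{\langle xy\rangle}\left(t_a\,a_y^\dagger a_x+t_m\,m_y^\dagger m_x+\text{h.c.}\right)
-g\sum_x\left(B_x+B_x^\dagger\right)\nonumber\\
&+\sum_x\left[U_{aa}n^a_x(n^a_x-1)+U_{mm}n^m_x(n^m_x-1)+U_{am}n^a_xn^m_x+Dn^m_x\right].
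\label{e.ham}
\end{align}
Here $B_x=m_x^\dagger a_x^2$ converts two atoms into a molecule, and the sign of $g$ can be changed by $m\to-m$. The conserved charge is $N=\sum_xn_x$, with $n_x=n_x^a+2n_x^m$. RD and ER take $d=1$.

RD based their ``super-Mott'' (SM) phase on the pseudo-winding numbers $W_a$ and $W_m$, defined as the net number of jumps of each species divided by $L$. Each of these fluctuates, while $W_a+2W_m$ does not. ER objected that only this combination is topological (see also Ref.~\cite{Rousseau}). They also found numerically, for three parameter sets on a chain of 100 sites, an exponential decay of
\[
C_{am}(x)=\langle B_0^\dagger B_x\rangle-\langle B_0^\dagger\rangle\langle B_x\rangle .
\]
Bhaseen \emph{et al.} \cite{Bhaseen} argued against the SM phase through a strong-coupling mapping to the quantum Ising chain, supported by numerics. They also found an Ising transition inside the Mott lobe, at which atom-molecule correlations follow power laws, so exponential decay cannot be expected everywhere. In the continuum condensate, the locking of the relative phase is known from mean-field theory \cite{RWP}. These works leave open whether counterflow could survive at other couplings, or in a composite other than $B$.

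Here we prove three results, in any dimension.
\begin{itemize}
\item[(I)] A relative phase twist costs a local energy at all couplings. As a consequence RD's species superfluid densities are positive in \emph{every} partially filled phase, and cannot single out a new one.
\item[(II)] For any $g\neq0$, the phase of \emph{every} neutral composite of atoms, molecules and holes has a bounded structure factor at all wave vectors. Long-range order of such a composite requires long-range order of the occupation numbers. The sum $\sum_xC_{am}(x)$ cannot diverge on an interval of $g$.
\item[(III)] At strong coupling, including at resonance, the second lobe is gapped and $C_{am}$ decays exponentially.
\end{itemize}
The main results are (I) and (II), which need no small parameter and no gap. Result (III) is an application of a theorem of Yarotsky \cite{Yarotsky}.

\medskip
We assume $t_a,t_m,g,U_{aa}>0$, $0\le U_{am}<\infty$ and $0<U_{mm}\le\infty$. We also allow the \emph{truncated model} $n^a\le2$, $n^m\le1$ simulated in Ref.~\cite{RD08}. Let $K={\cal H}-\mu N$, let $E$ be its lowest eigenvalue on Fock space, and let $\psi$ be any normalized ground state with definite $N$. Constants $c,C>0$ may depend on $d$, $\mu$, the couplings and the operators considered. They never depend on $L$, which is taken large.

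A \emph{move} $e$ is a hop, an association or a dissociation at a given position. It shifts a configuration $\sigma$ of occupation numbers to $\sigma+e$, and $-e$ is its reverse. Write $V(\sigma)=\langle\sigma|K|\sigma\rangle$ and $c_e(\sigma)=-\langle\sigma+e|K|\sigma\rangle$. Forbidden moves have $c_e=0$, and allowed ones have $c_e\ge c_0=\min(t_a,t_m,g)$.

On a connected set of sites, moves connect all configurations of equal charge. Indeed, hops connect those with equal $(N_a,N_m)$. If $(N_a+2,N_m-1)$ is also admissible, one can bring a molecule to a site with room for two more atoms and dissociate it. By the Perron--Frobenius theorem, $\psi$ is therefore nondegenerate and strictly positive in its sector, and translation invariant.

We shall repeatedly use the moment bound
\begin{equation}
\langle n_x^p\rangle\le C_p\qquad(p=1,2,\dots).
\label{e.mom}
\end{equation}
It holds in any ground state with definite $N$, even if the hoppings carry arbitrary phases. To prove it, write $K=h_x+T_x+K'$, where $h_x$ is the on-site part at $x$ and $T_x$ contains the hops touching $x$. Let $P_n$ project on $n_x=n$. Apply $|0\rangle\langle s|$ at $x$ to the ground state, use $K\ge E$, and sum over the on-site states $s$ of charge $n$. This gives
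\[
0\le\langle P_n(K'-E)\rangle=-\langle P_n(h_x+T_x)\rangle .
\]
Multiply by $n^p$ and sum over $n$. We have $h_x\ge cn_x^2-C$ and $|\langle n_x^pT_x\rangle|\le C\max_y\langle(1+n_y)^{p+1}\rangle$. Thus the finite number $M=\max_x\langle(1+n_x)^{p+2}\rangle$ obeys $M\le CM^{(p+1)/(p+2)}$, which proves Eq.~\eqref{e.mom}.

For a set $S$ of sites, let $K_S$ collect the terms of $K$ inside $S$, and let $E_S$ be its lowest eigenvalue. If $S$ is a cube of side $R\le L/4$, then
\begin{equation}
E_S\le\langle K_S\rangle\le E_S+CR^{d-1},\qquad
\langle K_S\rangle\le R^dE/|\Lambda|+CR^{d-1}.
\label{e.cube}
\end{equation}
A product of definite-charge ground states gives $E\le E_S+E_{\Lambda\setminus S}$, while Eq.~\eqref{e.mom} gives $E\ge\langle K_S\rangle+E_{\Lambda\setminus S}-CR^{d-1}$. The last bound in Eq.~\eqref{e.cube} follows from translation invariance.

\medskip
We begin with the superfluid densities. On each bond $b=(x,y)$ multiply $a_y^\dagger a_x$ by $e^{i\alpha_b}$ and $m_y^\dagger m_x$ by $e^{i\beta_b}$. Call the resulting operator $K(\alpha,\beta)$ and its lowest eigenvalue $E(\alpha,\beta)$. We say that the lattice is \emph{partially filled} if, for some $\Delta>0$ independent of $L$,
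\begin{equation}
E\le-\Delta|\Lambda|\quad\text{and, in the truncated model,}\quad E\le(v_{\rm full}-\Delta)|\Lambda| ,
\label{e.fill}
\end{equation}
where $v_{\rm full}$ is the on-site energy of two atoms and a molecule. If the density is $\rho>0$ at some $\mu'<\mu$, the first condition holds with $\Delta=(\mu-\mu')\rho$, and the second is analogous. Thus Eq.~\eqref{e.fill} holds everywhere strictly between the empty and the full phase, and in particular inside every Mott lobe.

\medskip\noindent
\textbf{Result I.} \emph{If the lattice is partially filled, there is $c>0$ such that for all phases}
\begin{equation}
E(\alpha,\beta)-E\ \ge\ c\sum_b(1-\cos\theta_b),\qquad\theta_b=2\alpha_b-\beta_b .
\label{e.twist}
\end{equation}

With $c=0$ this is the diamagnetic inequality \cite{Simon}, which is known to be strict on a finite frustrated graph \cite{NKO}. The point of Eq.~\eqref{e.twist} is that $c$ does not depend on the volume.

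\emph{Proof.} For a finitely supported function $\nu\ge0$ on configurations, put
\[
A_e(\nu)=\sum_\sigma c_e(\sigma)\sqrt{\nu(\sigma)\nu(\sigma+e)},\qquad
{\cal F}(\nu)=\sum_\sigma V\nu-\sum_eA_e(\nu)=\langle\sqrt\nu|K|\sqrt\nu\rangle .
\]
Then ${\cal F}(\nu)\ge E$ for every probability $\nu$. By Cauchy--Schwarz, $A_e$ is superadditive. For the same reason it does not decrease under a Markov kernel that reads and changes only sites untouched by $e$. Let $\Phi$ be a normalized ground state of $K(\alpha,\beta)$ with definite $N$, and let $\nu_0=|\Phi|^2$. We obtain a trial state for $K$ by slightly randomizing $\nu_0$ near the twisted bonds.

Fix a large $R$. Go through the bonds in decreasing order of $1-\cos\theta_b$, and keep a bond if its distance (in the maximum norm) from those already kept exceeds $3R$. The kept bonds carry at least a fraction $c_R>0$ of the sum in Eq.~\eqref{e.twist}. Enclose each kept bond $b=(x,y)$ in a cube $S$ of side $R$. No move touches two cubes. By Eq.~\eqref{e.mom} there is $q_*=CR^d$ such that the charge $q$ in $S$ satisfies $q\le q_*$ with $\nu_0$-probability at least $1/2$.

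Consider the following cycle of five moves. Two atoms hop from $x$ to $y$ and associate there, and the molecule hops back and dissociates. The total phase of the cycle is $\theta_b$. It can be realized in every charge sector of $S$ except $q\le1$ and, in the truncated model, $q\ge4|S|-5$. We call those sectors \emph{extreme}.

Define a Markov kernel $\Pi_S$ on the configurations in $S$ as follows.
\begin{itemize}
\item If $q>q_*$, it does nothing.
\item If $q\le q_*$ is extreme, it draws a new configuration from the square of a nonnegative ground state of $K_S$.
\item Otherwise it draws a uniformly random configuration of the same charge.
\end{itemize}
Put $M_S=1-\epsilon_S+\epsilon_S\Pi_S$ with $\epsilon_S=\kappa(1-\cos\theta_b)$, where $\kappa>0$ is small, and let $\nu=\prod_SM_S\,\nu_0$.

If $e$ touches no cube, then $A_e(\nu)\ge A_e(\nu_0)$. If it touches $S$, then $A_e(\nu)\ge A_e(M_S\nu_0)$. For the $O(R^{d-1})$ moves crossing the boundary of $S$ we also use $A_e(M_S\nu_0)\ge(1-\epsilon_S)A_e(\nu_0)$ and $A_e(\nu_0)\le C$. Each move contributes at least $-A_e(\nu_0)$ to the real part of $\langle\Phi|K(\alpha,\beta)|\Phi\rangle$. Hence
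\begin{equation}
E-E(\alpha,\beta)\le\sum_S\Big[C\epsilon_SR^{d-1}+{\cal F}_S(M_S\nu_0)-\langle\Phi|K_S(\alpha,\beta)|\Phi\rangle\Big],
\label{e.blocks}
\end{equation}
where ${\cal F}_S$ is defined from $K_S$ and $C$ does not depend on $R$.

The last two terms in the bracket are sums over the configuration $\eta$ outside $S$, which fixes $q$. Write $z_s=\Phi(s,\eta)$ and $\epsilon=\epsilon_S$, and let
\[
I(z)={\cal F}_S(M_S|z|^2)-\langle z|K_S(\alpha,\beta)|z\rangle .
\]
For $q>q_*$ we have $I(z)\le0$. We claim that
\begin{equation}
I(z)\le-\tfrac12\epsilon\,\Delta R^d\,\|z\|^2\qquad\text{for }q\le q_* .
\label{e.gain}
\end{equation}

In an extreme sector, superadditivity gives $I(z)\le\epsilon\,[E_S\|z\|^2-{\cal F}_S(|z|^2)]$. At most five sites differ from the empty or the full configuration, so the spectrum of $K_S$ in this sector lies within $C$ of $0$ or of $v_{\rm full}R^d$. Equations \eqref{e.cube} and \eqref{e.fill} then give the claim for large $R$.

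The remaining sectors have at most ${\cal N}={\cal N}(R)$ configurations each. By homogeneity, let the mean of $|z_s|^2$ over the sector be one. Set $\xi_s=\sqrt{1-\epsilon}\,|z_s|$ and $\zeta_s=\sqrt{\xi_s^2+\epsilon}$, so that $M_S|z|^2=\zeta^2$. Then
\[
I(z)\le C_R\,\epsilon-G,\qquad
G=\sum_{e,s}c_e(s)\big[(\zeta_s\zeta_{s+e}-\xi_s\xi_{s+e})+\xi_s\xi_{s+e}(1-\cos\vartheta_{s,e})\big],
\]
where $\vartheta_{s,e}$ is the phase of the move plus $\arg z_s-\arg z_{s+e}$. Every term of $G$ is nonnegative. It suffices to show $G\ge\Gamma\epsilon$ with $\Gamma=c_0+C_R+{\cal N}\Delta R^d$.

Suppose that $G<\Gamma\epsilon$. From $\zeta_s^2\zeta_{s'}^2-\xi_s^2\xi_{s'}^2\ge\epsilon\zeta_s^2$ we get $\zeta_s\zeta_{s'}-\xi_s\xi_{s'}\ge\epsilon\zeta_s/(2\zeta_{s'})$. Therefore $\zeta_s/\zeta_{s+e}\le2\Gamma/c_0$ for every allowed move. The sector is connected and $\max\zeta\ge1$, so
\[
\min\zeta\ge\zeta_*=(c_0/2\Gamma)^{\cal N}.
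\]
Choose $\kappa=c_0\zeta_*^2/(50\Gamma)$. Then $\xi_s^2\ge\zeta_*^2/2$ for all $s$. The five angles $\vartheta$ around the cycle add up to $\theta_b$ modulo $2\pi$, so one of them has $1-\cos\vartheta\ge(1-\cos\theta_b)/25$. It follows that $G\ge c_0\zeta_*^2(1-\cos\theta_b)/50=\Gamma\epsilon$, a contradiction. This proves Eq.~\eqref{e.gain}.

Each bracket in Eq.~\eqref{e.blocks} is now at most $\epsilon_S(CR^{d-1}-\Delta R^d/4)$. This is at most $-\epsilon_S$ if $R$ was chosen large enough, and Eq.~\eqref{e.twist} follows with $c=\kappa c_R$. $\square$

\medskip
Suppose that only the molecular boundary condition is twisted, by an angle $\theta$. Result I and the trial state $\psi$ show that the cost lies between two positive multiples of $(1-\cos\theta)L^{d-1}$. This is the scaling of a domain wall of the relative phase, known in mean-field theory from Ref.~\cite{Son}. A superfluid stiffness would instead give $\theta^2L^{d-2}$.

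To treat RD's estimators, take $d=1$, $\alpha_b=\lambda_a\phi$ and $\beta_b=\lambda_m\phi$, and work at the particle number of $\psi$. Each worldline configuration acquires the factor $\exp[i\phi L(\lambda_aW_a+\lambda_mW_m)]$, as in Ref.~\cite{PC}. Let $E_N(\phi)$ be the lowest eigenvalue in this sector. Since $E_N(\phi)\ge E(\alpha,\beta)$ with equality at $\phi=0$, two derivatives of the free energy give
\begin{equation}
\lim_{T\to0}\frac{k_BTL}{2}\big\langle(\lambda_aW_a+\lambda_mW_m)^2\big\rangle
=\frac{E_N''(0)}{2L}\ \ge\ \frac c2\,(2\lambda_a-\lambda_m)^2 .
\label{e.wind}
\end{equation}
Thus $\rho_s^a$ and $\rho_s^m$ are bounded away from zero, uniformly in $L$, in every partially filled phase. Up to a factor, $W_a+2W_m$ is the only combination whose fluctuations can vanish. Every Mott insulator therefore passes RD's test for an SM phase. This includes the lobes at densities 1 and 3, where the pseudo-windings reported as vanishing in Ref.~\cite{RD08} can only be small.

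\medskip
We turn to the correlations. Counterflow superfluidity is the (quasi-)condensation of a composite that carries no net charge \cite{KS}. Let $O$ be any polynomial with real coefficients in $a,a^\dagger,m,m^\dagger$ on finitely many sites, with $[O,N]=0$, and let $O_x$ be its translates. ER's choice is $O=B$. Write
\[
O=X+iY,\qquad X=\frac{O+O^\dagger}{2},\qquad Y=\frac{O-O^\dagger}{2i}.
\]
Since $\langle O\rangle$ is real, $Y$ is the phase quadrature. At $g=0$, if $O$ changes $N_m$ by a fixed nonzero amount, the structure factor of $Y$ is at least a quarter of the momentum distribution of $O$. It therefore diverges in a counterflow superfluid. Any conversion removes this divergence.

\medskip\noindent
\textbf{Result II.} \emph{Let $g>0$, and let $O$ be as above.}

\emph{(a) For every real function $u$ on $\Lambda$, the operator $Y(u)=\sum_xu_xY_x$ satisfies}
\begin{equation}
\big\langle Y(u)(K-E)^{-1}Y(u)\big\rangle\le C\sum_xu_x^2 ,
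\label{e.chi}
\end{equation}
\emph{with the inverse taken orthogonally to $\psi$ in its sector. Moreover, for every wave vector $k$,}
\begin{equation}
0\le\sum_xe^{ik\cdot x}\langle Y_0Y_x\rangle\le C .
\label{e.ir}
\end{equation}

\emph{(b) There is $\gamma>0$ such that, for $1\le R\le L/4$, some real function $f$ of the occupation numbers within distance $R$ of the origin satisfies}
\begin{equation}
\|(O-f)\psi\|\le CR^{-\gamma}.
\label{e.slave}
\end{equation}
\emph{Consider any thermodynamic limit in which the connected correlations of bounded local functions of the occupation numbers tend to zero with distance. In that limit $\langle O_0^\dagger O_x\rangle-|\langle O\rangle|^2\to0$ as $|x|\to\infty$.}

\emph{(c) For $0<g_1<g_2$, with the other parameters fixed,}
\begin{equation}
\int_{g_1}^{g_2}\Big[\sum_xC_{am}(x)\Big]^2dg\le C .
\label{e.ae}
\end{equation}

\emph{Proof.} Let $\EE$ and $\|\cdot\|_p$ refer to the probability $\psi(\sigma)^2$. Where $e$ is allowed, put $r_e(\sigma)=\psi(\sigma+e)/\psi(\sigma)$ and $w_e=1/r_e$. Elsewhere put $r_e=w_e=0$. The main step is a Harnack-type estimate, uniform in the volume:
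\begin{equation}
\|r_e\|_p+\|w_e\|_p\le C_p\qquad\text{for all }p<\infty .
\label{e.harnack}
\end{equation}
Its proof follows the idea of gradient estimates for positive solutions of elliptic equations.

The eigenvalue equation reads $\sum_{e'}c_{e'}r_{e'}=V-E$. Fix $e$ and $p\ge2$, and write $w=w_e$. Subtract the equation at $\sigma+e$ from the one at $\sigma$, multiply by $\psi(\sigma)^2w(\sigma)^{p-1}$, and sum over the $\sigma$ that allow $e$. A move $e'$ that shares no site with $e$ commutes with it, and contributes
\[
\sum_\sigma c_{e'}(\sigma)\,\psi(\sigma+e)\,\psi(\sigma+e+e')\,w(\sigma)^p\,[w(\sigma+e')-w(\sigma)] .
\]
Pair the term $(\sigma,e')$ with $(\sigma+e',-e')$. Their sum is a nonnegative multiple of $-(w'^p-w^p)(w'-w)\le0$, where $w'=w(\sigma+e')$. So all these moves can be dropped. Let $Q=\sum c_{e'}r_{e'}$ run over the boundedly many moves that do share a site with $e$. We are left with
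\[
\EE\big[w^{p-1}Q(\sigma+e)\big]\le\EE\big[w^{p-1}\big(Q(\sigma)+|V(\sigma+e)-V(\sigma)|\big)\big].
\]
The term $e'=-e$ gives $Q(\sigma+e)\ge c_0w(\sigma)$. H\"older's inequality and Eq.~\eqref{e.mom} then yield
\[
\|w_e\|_p\le C_p\big(1+\max_{e'}\|r_{e'}\|_{p+2}\big).
\]
The substitution $\sigma\to\sigma+e'$ shows that $\EE\,r_{e'}^{p+2}=\EE\,w_{-e'}^{p}$. The finite number $M=\max_e\|w_e\|_p$ therefore obeys $M\le C_p(1+M^{p/(p+2)})$, which proves Eq.~\eqref{e.harnack}.

Define $(\tau_eF)(\sigma)=F(\sigma+e)$ if $e$ is allowed, and $0$ otherwise. Then $\EE|\tau_eF|^p=\EE[r_{-e}^2|F|^p]$, so that
\begin{equation}
\|\tau_eF\|_p\le C\|F\|_{2p}.
\label{e.shift}
\end{equation}

Next, $O$ is a finite sum of operators of the form
\begin{equation}
|\sigma\rangle\mapsto o(\sigma)\,|\sigma_\ell\rangle,\qquad\sigma_j=\sigma+e_1+\dots+e_j .
\label{e.word}
\end{equation}
Here the moves $e_j$ are fixed, and $o$ is real, local, polynomially bounded, and zero unless the moves are allowed in succession. For a normal-ordered monomial, one dissociates the molecules it annihilates, carries the atoms to their destinations, and associates the molecules it creates. In the truncated model, one expands $O$ in matrix units on a box and uses connectivity.

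It suffices to prove Eqs.~\eqref{e.chi} and \eqref{e.slave} for one such term or its adjoint. Write $\psi_j=\psi(\sigma_j)$. On the support of $o$,
\begin{equation}
\psi_j/\psi_{j-1}=\tau_{e_1}\cdots\tau_{e_{j-1}}r_{e_j},
\label{e.ratio}
\end{equation}
and all moments of these ratios are bounded by Eqs.~\eqref{e.harnack} and \eqref{e.shift}.

For (a) we use the variational formula for susceptibilities familiar from reversible Markov processes \cite{KV}. For real $F$,
\[
{\cal D}(F):=\langle F\psi|K-E|F\psi\rangle
=\tfrac12\sum_{e,\sigma}c_e(\sigma)\psi(\sigma)\psi(\sigma+e)[F(\sigma+e)-F(\sigma)]^2,
\]
while
\[
\langle\psi|O^\dagger-O|F\psi\rangle=\sum_{j=1}^\ell\sum_\sigma o(\sigma)\,\psi_0\psi_\ell\,[F(\sigma_j)-F(\sigma_{j-1})].
\]
By Cauchy--Schwarz, the square of the $j$th term is at most
\[
\frac1{c_0}\,\EE\Big[o^2\,\frac{\psi_\ell}{\psi_{j-1}}\,\frac{\psi_\ell}{\psi_j}\Big]\;
\sum_\sigma c_{e_j}(\sigma)\psi(\sigma)\psi(\sigma+e_j)[F(\sigma+e_j)-F(\sigma)]^2 .
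\]
The expectation is bounded by H\"older's inequality. Each move occurs in boundedly many translates of Eq.~\eqref{e.word}. Summing over translates therefore gives
\[
|\langle\psi|Y(u)|F\psi\rangle|^2\le C\,{\cal D}(F)\sum_xu_x^2 .
\]
The vector $iY(u)\psi$ is real and orthogonal to $\psi$. The choice $F\psi=(K-E)^{-1}iY(u)\psi$ proves Eq.~\eqref{e.chi}.

We pass to equal times as in Ref.~\cite{KLS}. For a Hermitian $A$ that conserves $N$ and has $\langle A\rangle=0$, Cauchy--Schwarz gives
\begin{equation}
\langle A^2\rangle^2\le\tfrac12\big\langle A(K-E)^{-1}A\big\rangle\,\big\langle[A,[K,A]]\big\rangle .
\label{e.sum}
\end{equation}
For $A=Y(u)$ the double commutator has expectation at most $C\sum u_x^2$, by locality and Eq.~\eqref{e.mom}. Hence the real symmetric positive semidefinite matrix $\langle Y_xY_y\rangle$ has norm at most $C$, which is Eq.~\eqref{e.ir}.

For (b), take a cube $S$ of side $R\ge2$. Let $\nu$ be the marginal of $\psi^2$ on $S$, and let $\EE_S$ be the conditional expectation given the configuration in $S$. For a move inside $S$ put $Z_e=(\EE_Sr_e^2)^{1/2}$ and $J_e=Z_e-\EE_Sr_e$, so that $0\le J_e\le Z_e$. Since $\nu(s+e)=\nu(s)Z_e(s)^2$, Eq.~\eqref{e.cube} gives
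\[
\sum_{e\subset S}\EE[c_eJ_e]=\langle K_S\rangle-\langle\sqrt\nu|K_S|\sqrt\nu\rangle\le CR^{d-1}.
\]
Every move has at least $R^d/2$ translates in $S$, so one of them has $\EE J_e\le C/R$. For that translate,
\[
\|r_e-\EE_Sr_e\|_2^2\le2\,\EE[J_eZ_e]\le2(\EE J_e)^{1/2}(\EE Z_e^3)^{1/2}\le CR^{-1/2}.
\]
By translation invariance and interpolation with Eq.~\eqref{e.harnack}, every $r_e$ is approximated in each $L^p$ by a function of the sites within distance $R$, with error at most $C_pR^{-\gamma_p}$, $\gamma_p>0$. This property is preserved by products, and by $\tau_e$ because of Eq.~\eqref{e.shift}. By Eq.~\eqref{e.ratio} it holds for $(O^\dagger\psi)/\psi=o\,\psi_\ell/\psi_0$. Exchanging $O$ and $O^\dagger$ proves Eq.~\eqref{e.slave}, with $\|f\|_4\le C$.

At every distance, the connected correlator of $O$ now differs from that of $f$ by at most $CR^{-\gamma}$. To remove the dependence of $f$ on $L$, set it to zero wherever $|f|$ or the charge in its range exceeds a cutoff. For a large cutoff this changes $f$ little in $L^2$, uniformly in $L$. The truncated functions lie in a compact finite-dimensional set, so they converge along a subsequence. Letting $|x|$, the cutoff and $R$ tend to infinity, in that order, completes the proof of (b).

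For (c), take $O=B$ and $\bar X=\sum_x(X_x-\langle X_x\rangle)$. All constants above are uniform for $g$ near $[g_1,g_2]$. By (a),
\[
0\le\sum_xC_{am}(x)\le C+2\langle\bar X^2\rangle/|\Lambda| .
\]
On this range $E(g)$ is concave, and is the minimum of finitely many analytic sector energies. Except at finitely many points, second-order perturbation theory gives $-E''(g)=8\langle\bar X(K-E)^{-1}\bar X\rangle$. Equation \eqref{e.sum} then implies
\[
\Big[\sum_xC_{am}(x)\Big]^2\le C-CE''(g)/|\Lambda| .
\]
Since $|E'|\le C|\Lambda|$ by Eq.~\eqref{e.mom}, integration proves Eq.~\eqref{e.ae}. $\square$

\medskip
For $O=B$ the word in Eq.~\eqref{e.word} is a single move with $o=c_e/g$. The argument then gives Eq.~\eqref{e.chi} with $C=\langle B\rangle/4g$, which is the diamagnetic inequality expanded to second order. This constant is optimal, since equality holds for constant $u$ and $F=N_m$. The estimate \eqref{e.harnack} is what extends the bound to composites that do not appear in the Hamiltonian.

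Part (c) concerns the full correlator studied by ER. Quasi-condensation of $B$ would make $\sum_xC_{am}(x)$ grow like $L^\eta$ for some $\eta>0$. By Eq.~\eqref{e.ae}, the values of $g\in[g_1,g_2]$ at which the sum exceeds $L^\eta$ have measure at most $CL^{-2\eta}$. By Fatou's lemma, the sum cannot diverge at any rate on a set of positive measure.

\medskip
We finally give a region in which exponential decay can be proved. Let $\tilde h$ be the on-site part of $K$ minus its lowest eigenvalue. Suppose that $\mu$ lies strictly inside the second lobe of the zero-hopping model, so that $\tilde h\ge{\cal U}(1+n)$ on the sectors $n\ne2$ for some ${\cal U}>0$. In the sector $n=2$ the level splitting is
\[
\delta=\sqrt{(D-2U_{aa})^2+8g^2}.
\]

\noindent
\textbf{Result III.} \emph{Let $t=\max(t_a,t_m)$. There is $c_d>0$, depending only on $d$, with the following property. If $t^2\le c_d\,{\cal U}\min({\cal U},\delta)$, then $K$ has a unique ground state and a gap uniform in $L$. In the thermodynamic limit, the connected correlations of all local polynomials decay exponentially. In particular $C_{am}$ does.}

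\emph{Proof.} Theorem 1 of Ref.~\cite{Yarotsky} concerns translation-invariant Hamiltonians $\sum_x(H_x+\phi_x)$ of fixed finite range on periodic cubes, with possibly infinite-dimensional sites. Each $H_x$ is diagonal in a product basis, vanishes on a fixed product state, and is at least $1$ on its orthogonal complement. The perturbation obeys $\pm\phi_x\le\epsilon_1H_x+\epsilon_2$ as forms. If $\epsilon_1$ and $\epsilon_2$ are below thresholds set by $d$ and the range, the ground state is unique, is uniformly gapped, and has a thermodynamic limit. In that limit, connected correlations of bounded operators $A,A'$ with supports of fixed size at distance $r$ are at most $C\|A\|\|A'\|e^{-cr}$.

Let $T$ be the hopping term of a bond $xy$, and let $P$ project on $n_x=n_y=2$. Then
\[
PTP=0,\qquad\pm T\le t(1+n_x+n_y),\qquad(1+n_x+n_y)(1-P)\le3(\tilde h_x+\tilde h_y)/{\cal U}.
\]
Splitting a vector with $P$ and $1-P$ gives, for every $\lambda>0$,
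\[
\pm T\le\Big(\frac{3t}{\cal U}+\lambda\Big)(\tilde h_x+\tilde h_y)+\frac{15t^2}{\lambda\,{\cal U}} .
\]
Take for $H_x$ the sum of $\tilde h/\min({\cal U},\delta)$ over $x$ and its $d$ forward neighbors. Take for $\phi_x$ the sum of $(d+1)T/\min({\cal U},\delta)$ over the corresponding bonds. The hypotheses hold once $\lambda$, and then $c_d$, are chosen small.

To treat polynomials, cut off the charges on their supports at a value $M$. Their norms then grow as a power of $M$, and the correlation changes by at most $C/M$ by Eq.~\eqref{e.mom}. Choosing $M=e^{c'r}$ with $c'$ small completes the proof. $\square$

\medskip
In this region a product trial state shows that Eq.~\eqref{e.fill} holds with $\Delta={\cal U}$. It is thus a fully gapped insulator in which $\rho_s^a$ and $\rho_s^m$ are strictly positive. We have not computed $c_d$, and do not claim that ER's three parameter sets lie in this region. Results I and II do apply to them. Nor do we exclude divergent fluctuations of the amplitude $X$, such as may accompany an ordering transition of the densities. What the conversion term excludes, at all couplings, is the soft relative phase on which counterflow superfluidity, and with it the SM phase, would rest.

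\end{document}
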